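# Pseudorelativistic Hartree–Fock orbitals at the nucleus: convergent expansions and sharp analytic estimates up to the critical charge

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dall'Acqua, Fournais, Sørensen and Stockmeyer proved that pseudorelativistic Hartree–Fock orbitals are real analytic away from the nuclei when $Z\alpha<2/\pi$. We determine their structure at the nuclei, for all $Z\alpha\le 2/\pi$. Each orbital is a geometrically convergent series of finite sums of terms $r^{\mu-1}(\log r)^pY(\omega)$, with explicit exponents. We deduce global analytic estimates with optimal weights, unique continuation from a nucleus along a single ray, and a cusp condition.

## 1. Results

### Setting

Let $m>0$ and $E=\sqrt{-\Delta+m^2}$ on $\mathbb R^3$. Let $\mathcal R$ be a nonempty finite set of nuclei, and put
$$V(x)=\sum_{R\in\mathcal R}\frac{\kappa_R}{|x-R|},\qquad 0<\kappa_R\le \frac2\pi .$$
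This is the full range of positive couplings for which $E-V$ is bounded below. For arbitrary complex constants $\lambda_{ij},c_{ijkl}$, consider
$$(E-V)\varphi_i=\sum_j\lambda_{ij}\varphi_j+\sum_{j,k,l}c_{ijkl}\big((\varphi_k\overline{\varphi_l})*|x|^{-1}\big)\varphi_j,\qquad 1\le i\le N. \tag{1}$$
The Hartree–Fock equations of [1] have this form, with $m=1/\alpha$, $\kappa=Z\alpha$ and $\lambda_{ij}=(m+\varepsilon_i)\delta_{ij}$. So do their versions with spin and the Hartree equation.

A *finite-energy solution* is a distributional solution $\varphi=(\varphi_i)$ in which each $\varphi_i$ is an $L^2$-limit of functions $f_n\in H^{1/2}$ with $\sup_n\langle f_n,(E-V)f_n\rangle<\infty$. This includes all $H^{1/2}$ solutions. It also includes all solutions in the Friedrichs form domain, which is larger than $H^{1/2}$ at the critical coupling $2/\pi$. The products in (1) are defined because all the potentials lie in $L^2+L^\infty$.

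For a coupling $\kappa$, define $\eta\in(0,1]$ by
$$(1-\eta)\tan(\pi\eta/2)=\kappa ,$$
with $\eta=1$ for $\kappa=2/\pi$.

### Best previous results

* The main theorem of [1] states that $H^{1/2}$ Hartree–Fock orbitals are real analytic away from the nuclei. It does not describe them at the nuclei.
* Fall and Felli [2] found the leading term at the singularity, and proved strong unique continuation, for scalar equations with subcritical coupling.
* For the linear one-electron problem, Jakubowski, Kaleta and Szczypkowski [3] proved $|\varphi|\lesssim|x|^{-\eta}$, with a matching lower bound for the ground state. Frank and Merz [4] proved the corresponding upper bound for the total density of all bound states.
* In the nonrelativistic case, orbitals have the form $\varphi^{(1)}+|x|\varphi^{(2)}$ with $\varphi^{(1)},\varphi^{(2)}$ analytic [5]. Maday and Marcati [6] proved weighted analytic estimates for that case.

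In [5, 6] the potential is of lower order than the kinetic energy. In (1) the two have the same scaling.

### New results

Let $\mathcal N$ be the set of $\nu\ge0$ such that, for some $\ell\in\mathbb N_0$,
$$2\,\frac{\Gamma(\frac{\ell+2+\nu}2)\,\Gamma(\frac{\ell+2-\nu}2)}{\Gamma(\frac{\ell+1+\nu}2)\,\Gamma(\frac{\ell+1-\nu}2)}=\kappa. \tag{2}$$
This set is locally finite, and its least element is $\nu_0=1-\eta$ (Lemma 6). Hence
$$\mathcal E=\{\nu_1+\dots+\nu_{2q+1}+k:\ \nu_i\in\mathcal N,\ k,q\in\mathbb N_0,\ k\ge q\}$$
is also locally finite. Throughout, $s=\sigma+i\tau$.

**Theorem 1 (convergent expansion).** *Let $\varphi$ be a finite-energy solution of (1), and let the origin be a nucleus with coupling $\kappa$. There are $C,r_0>0$ such that*
$$\varphi=\sum_{n=0}^\infty\Phi_n\quad\text{on }0<|x|<r_0,\qquad 
\Phi_n(r\omega)=\sum_{\mu\in\mathcal E\cap[\frac n4,\,n+\frac14]}\ \sum_{p=0}^n r^{\mu-1}(\log r)^p\,Y_{n\mu p}(\omega). \tag{3}$$
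*The $Y_{n\mu p}$ are $\mathbb C^N$-valued polynomials of degree at most $n$ on $S^2$. For all $n$, $\beta\in\mathbb N_0^3$, $\omega\in S^2$, $\sigma\le\log r_0$ and $\tau\in\mathbb R$,*
$$\big|e^{(1+|\beta|)s}(\partial^\beta\Phi_n)(e^s\omega)\big|\le C^{n+|\beta|+1}\beta!\,(1+|\tau|)^ne^{n\sigma/4}, \tag{4}$$
*where the function on the left is continued from real $s$ as an entire function.*

Each exponent occurs in only finitely many $\Phi_n$. Collecting terms therefore gives a complete asymptotic expansion, which may be differentiated termwise. The blocks $\Phi_n$ are not unique. They keep nearly resonant terms together, and convergence without grouping is not claimed.

**Theorem 2 (global analytic estimates).** *Let $\delta(x)=\operatorname{dist}(x,\mathcal R)$. Every finite-energy solution is real analytic off $\mathcal R$, and*
$$|\partial^\beta\varphi(x)|\le \frac{C^{|\beta|+1}\beta!}{\min\{1,\delta(x)\}^{|\beta|}}\Big(1+\sum_{R}|x-R|^{-\eta_R}\Big)\qquad(x\notin\mathcal R,\ \beta\in\mathbb N_0^3). \tag{5}$$
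*If $\lambda_{ij}=\lambda_i\delta_{ij}$ with $\lambda_i<m$, then $\min\{1,\delta(x)\}$ can be replaced by $\delta(x)$.*

For Hartree–Fock the last condition reads $\varepsilon_i<0$, which holds for the minimizers considered in [1].

Near a nucleus at the origin, write (1) as
$$E\varphi=\frac{\kappa}{|x|}\varphi+W\varphi,\qquad W_{ij}=\lambda_{ij}+\Big(V-\frac\kappa{|x|}\Big)\delta_{ij}+\sum_{k,l}c_{ijkl}(\varphi_k\overline{\varphi_l})*|x|^{-1}. \tag{6}$$

**Theorem 3.** *In the setting of Theorem 1, the following hold as $r=|x|\to0$.*

*(a) Let $F$ be a polynomial in $x$ and finitely many $\partial^\beta\varphi_i$, $\partial^\beta\overline{\varphi_i}$, and fix $\omega\in S^2$. Either $F(r\omega)=0$ for all $0<r<r_0$, or $F(r\omega)\sim c\,r^\mu(\log r)^p$ for some $c\neq0$, $\mu\in\mathbb R$, $p\in\mathbb N_0$. In particular, no individual nonzero orbital vanishes to infinite order at a nucleus.*

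*(b) If $\varphi\not\equiv0$, then $\varphi(r\omega)=r^{\nu-1}(Y(\omega)+o(1))$ with $\nu\in\mathcal N$ and $Y\not\equiv0$, and $\varphi$ is not smooth at the nucleus.*

*(c) If $\kappa<2/\pi$, then $W$ is continuous at $0$, and for some $\mathbf a\in\mathbb C^N$,*
$$\varphi(x)=r^{-\eta}\Big(\mathbf a-\frac{\kappa\, r}{\kappa^2+(1-\eta)(2-\eta)}\,W(0)\mathbf a+o(r)\Big).$$

Theorem 2 contains the main theorem of [1], and our proof does not use that theorem. Both weights are optimal. The exponent $\eta$ is attained by the one-electron ground state [3]. By Theorem 3(b), the Taylor series at $x$ of a nonzero solution has radius of convergence at most $\delta(x)$.

Part (b) extends [2] to the system (1) and to the critical coupling. To my knowledge, Theorem 1, the derivative bounds (5) and Theorem 3(a) are new even for subcritical coupling.

**Method and credit.** We use the Caffarelli–Silvestre extension in its massive form, as in [2], and the weight shifting of Kondrat'ev's theory of conical points. The new step is Proposition 4, which makes the cost of each shift independent of its order, with no assumption on spectral gaps. Grouping terms to avoid small divisors also appears in [7], for a linear planar problem. The proof of Theorem 3(a) uses Ilyashenko's quasianalyticity argument (see [8]). At infinity we use a complex distortion in the spirit of Hunziker and of Angenent's parameter trick; compare [9] for equations with smooth coefficients.

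## 2. An abstract expansion theorem

Let $\Lambda\ge0$ be self-adjoint with compact resolvent on a complex Hilbert space $H$, with spectral projections $P_I$. For $n\in\mathbb N_0$ put
$$\|y\|_n=(n+1)^{1/2}\Big\|\Big(1+\frac{\Lambda}{n+1}\Big)^{3/4}y\Big\|,\qquad 
\|f\|_n^*=(n+1)^{-1/2}\Big\|\Big(1+\frac{\Lambda}{n+1}\Big)^{-3/4}f\Big\|.$$
These norms define spaces $X\subset H\subset X^*$ that do not depend on $n$. Norms with consecutive indices differ by a factor of at most 2, and $\|\cdot\|_n^*\le\|\cdot\|\le\|\cdot\|_n$.

Let $\mathcal L=-\partial_s^2+\Lambda^2$. Equations involving $\mathcal L$ are understood componentwise in an eigenbasis of $\Lambda$. An *exponential polynomial* is a finite sum $\sum e^{\mu s}s^pc_{\mu p}$ with real exponents $\mu$. Its *degree* is the largest $p$. Set
$$h_n(\sigma)=\max\{e^{n\sigma/4},e^{(n+1/4)\sigma}\}.$$

**Proposition 4.** *Let $M\ge1$, and let $Q:X\times X\to X^*$ be bilinear with*
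$$\|Q(y,z)\|_n^*\le M\|y\|_j\|z\|_k\qquad\text{for all }n,j,k. \tag{7}$$
*Suppose that $y\in C((-\infty,0];X)$ satisfies $\|y(s)\|_0\le M$ and $\mathcal Ly=e^{s/2}Q(y,y)$. Then there are $X$-valued exponential polynomials $y_n$, of degree at most $n$ and with exponents in $[n/4,n+1/4]$, such that*
$$\mathcal Ly_n=f_n:=e^{s/2}\sum_{j+k=n-1}Q(y_j,y_k). \tag{8}$$
*With $C$ depending only on $M$, they satisfy*
$$\|y_n(s)\|_n\le C^{n+1}(1+|\tau|)^nh_n(\sigma)\quad(s\in\mathbb C),\qquad
\Big\|y(s)-\sum_{j<n}y_j(s)\Big\|_n\le C^{n+1}e^{ns/4}\quad(s\le0). \tag{9}$$

In this section $K$ denotes absolute constants. For $a>0$, a fundamental solution of $\mathcal L$ is
$$G_a(t)=\frac{e^{-|t|\Lambda}}{2\Lambda}P_{[a,\infty)}-\mathbf 1_{t>0}\frac{\sinh (t\Lambda)}{\Lambda}P_{[0,a)} .$$
We claim that, for $(n+1)/8\le a\le n+1$,
$$\|G_a(t)f\|_n\le K(1+|t|^{-1/2})e^{at}\|f\|_n^*. \tag{10}$$
To see this, multiply the value of $G_a(t)$ at an eigenvalue $\nu$ by $(n+1)(1+\nu/(n+1))^{3/2}$. For $\nu<a$ and $t>0$, use $\sinh(t\nu)/\nu\le e^{at}/(2a)$. For $\nu\ge a$, the product is at most
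$$\tfrac92(2+\nu-a)^{1/2}e^{-(\nu-a)|t|}e^{-a|t|}\le K(1+|t|^{-1/2})e^{at}.$$

**Lemma 5.** *Let $n\ge1$. Let $f$ be an $X^*$-valued exponential polynomial with exponents in $[(n+1)/4,n]$ and*
$$\|f(s)\|_n^*\le(1+|\tau|)^{n-1}e^{-|\sigma|/4}h_n(\sigma)\qquad(s\in\mathbb C).$$
*Then there is an $X$-valued exponential polynomial $Tf$, with exponents in $[n/4,n+1/4]$, such that $\mathcal LTf=f$ and $\|Tf(s)\|_n\le K(1+|\tau|)^nh_n(\sigma)$.*

*Proof.* Put $a=n/4$, $b=n+1/4$ and $\Pi=P_{[a,b)}$. For real $s$ define
$$Tf(s)=\int_{-\infty}^0G_a(s-t)f(t)\,dt+\int_0^\infty G_b(s-t)f(t)\,dt .$$
Then $\mathcal LTf=f$. The integral $\int_{\mathbb R}(1+|s-t|^{-1/2})e^{-|t|/4}dt$ is bounded in $s$, so (10) gives
$$\|T[f(\cdot+i\tau)](\sigma)\|_n\le K(1+|\tau|)^{n-1}h_n(\sigma).$$

On $\ker\Pi$ we have $G_a=G_b$. Writing out both kernels on the range of $\Pi$, we find
$$Tf(s)=\int_{\mathbb R}G_a(t)(1-\Pi)f(s-t)\,dt+\int_0^\infty \frac{e^{-t\Lambda}}{2\Lambda}\Pi f(s-t)\,dt-\int_0^s\frac{e^{(s-t)\Lambda}}{2\Lambda}\Pi f(t)\,dt .$$
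The first two kernels have norm at most $K(1+|t|^{-1/2})\min\{e^{at},e^{bt}\}$, and the exponents of $f$ lie in $(a,b)$. So the first two terms are exponential polynomials with the exponents of $f$. The third term is an exponential polynomial because $\Pi$ has finite rank. Its additional exponents are eigenvalues in $[a,b)$.

The formula therefore persists for complex $s$. Integrating the third term along $0\to i\tau\to s$ gives
$$Tf(s)=T[f(\cdot+i\tau)](\sigma)-\int_0^{i\tau}\frac{e^{(s-t)\Lambda}}{2\Lambda}\Pi f(t)\,dt .$$
On the range of $\Pi$, the operator $\Lambda$ is comparable to $n+1$. Hence the last integral has $\|\cdot\|_n$-norm at most $K|\tau|(1+|\tau|)^{n-1}h_n(\sigma)$. ∎

*Proof of Proposition 4.* With an absolute constant $K_1\ge1$ to be fixed, define
$$D_0=M^3,\qquad D_n=2M\sum_{j+k=n-1}d_jd_k\quad(n\ge1),\qquad d_n=K_1D_n .$$
This is the Catalan recursion, so $d_n\le d_0(8K_1Md_0)^n$. Write $r_n=y-\sum_{j<n}y_j$. It suffices to construct $y_n$ inductively, of the stated form and satisfying (8), with
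$$\|y_n(s)\|_n\le d_n(1+|\tau|)^nh_n(\sigma),\qquad \|r_{n+1}(s)\|_{n+1}\le d_ne^{(n+1)s/4}\quad(s\le0). \tag{11}$$

Let $n\ge0$, and suppose this has been done for all smaller indices. By bilinearity,
$$\mathcal Lr_n=f_n+g_n,\qquad g_n=e^{s/2}\Big(Q(r_n,y)+\sum_{j<n}Q(y_j,r_{n-j})\Big).$$
By (7) and the induction hypothesis, for $s\le0$,
$$\|r_n(s)\|_n\le D_ne^{ns/4},\qquad \|g_n(s)\|_n^*\le D_ne^{(n+2)s/4}.$$
For $j+k=n-1$ we have $e^{\sigma/2}h_jh_k=e^{-|\sigma|/4}h_n$. So Lemma 5 applies to $f_n/D_n$ when $n\ge1$. For $n=0$ we have $f_0=0$, and we put $Tf_0=0$.

Next set
$$z(s)=\int_{-\infty}^0G_{(n+1)/4}(s-t)g_n(t)\,dt .$$
Then $\mathcal Lz=g_n$ on $s<0$, and $\|z(s)\|_n\le KD_ne^{(n+1)s/4}$ by (10).

The function $r_n-Tf_n-z$ solves the homogeneous equation on $s<0$, and its norm is at most $KD_ne^{ns/4}$. Considering each eigencomponent, we see that it equals $e^{s\Lambda}c$, where
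$$\|c\|_n\le KD_n,\qquad P_{[0,n/4)}c=0 .$$
Define
$$y_n=Tf_n+e^{s\Lambda}P_{[n/4,(n+1)/4)}\,c,\qquad\text{so that}\qquad r_{n+1}=z+e^{s\Lambda}P_{[(n+1)/4,\infty)}\,c .$$
Then (8) holds, the exponents are as claimed, and (11) holds with an absolute constant $K_1$.

Finally, $y_0$ has degree 0. For $n\ge1$ all exponents are positive, and the positive zeros of $\mu\mapsto\nu^2-\mu^2$ are simple. So (8) gives $\deg y_n\le(n-1)+1$. ∎

## 3. The angular operator

Let $S=\{(\omega\sin\vartheta,\cos\vartheta):\omega\in S^2,\ 0\le\vartheta\le\pi/2\}$ be the upper hemisphere of $S^3$. Let $\gamma$ be the trace on its boundary $S^2$. For $0\le\kappa\le2/\pi$, let $A$ be the operator of the form
$$\mathfrak a[v]=\int_S(|\nabla v|^2+|v|^2)-\kappa\int_{S^2}|\gamma v|^2,\qquad v\in H^1(S).$$
The standard trace inequality gives
$$\|\gamma v\|_{L^2}^2\le C\|v\|_{L^2}\|v\|_{H^1},\qquad \|v\|_{H^1}^2\le2\mathfrak a[v]+C\|v\|_{L^2}^2 . \tag{12}$$
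So $A$ has compact resolvent. It commutes with rotations of $\omega$. For $\kappa=0$ put $\nu_0=1$.

**Lemma 6.** *The lowest eigenvalue of $A$ is $\nu_0^2$. It is simple, with a positive eigenfunction $\psi_0(\vartheta)$. In angular momentum $\ell$ we have $A\ge\ell(\ell+1)$.*

*If $\kappa>0$, then $\operatorname{spec}\sqrt A=\mathcal N$, no eigenfunction has zero trace, and $\mathcal N$ contains no positive integer. Moreover, all elements of $\mathcal N\setminus\{\nu_0\}$ exceed $\nu_0+1$.*

*Proof.* For $\psi=f(\vartheta)Y_\ell(\omega)/\sin\vartheta$, the equation $A\psi=\nu^2\psi$ reads
$$-f''+\frac{\ell(\ell+1)}{\sin^2\vartheta}f=\nu^2f,\qquad f'(\pi/2)=\kappa f(\pi/2).$$
For $\ell=0$, take $f=\sin(\nu\vartheta)/\nu$, or $f=\vartheta$ if $\nu=0$. The boundary condition becomes $\nu\cot(\pi\nu/2)=\kappa$. Its left side decreases from $2/\pi$ to $-\infty$ on $[0,2)$, and its only root there is $\nu_0$. The corresponding eigenfunction is positive, so it is the simple ground state. In particular $A\ge0$. Adding the centrifugal term gives $A\ge\ell(\ell+1)$ in angular momentum $\ell$.

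In general, the solution with $\psi\in H^1$ is
$$f=\sin^{\ell+1}\vartheta\ {}_2F_1\big(\ell+1+\nu,\ \ell+1-\nu;\ \ell+\tfrac32;\ \sin^2\tfrac\vartheta2\big).$$
Gauss's formula for ${}_2F_1(a,b;\frac{a+b+1}2;\frac12)$ gives
$$f(\tfrac\pi2)=\frac{\sqrt\pi\,\Gamma(\ell+\frac32)}{\Gamma(\frac{\ell+2+\nu}2)\Gamma(\frac{\ell+2-\nu}2)},\qquad 
f'(\tfrac\pi2)=\frac{2\sqrt\pi\,\Gamma(\ell+\frac32)}{\Gamma(\frac{\ell+1+\nu}2)\Gamma(\frac{\ell+1-\nu}2)} .$$
These two numbers cannot both vanish. For $\kappa>0$ the boundary condition forces both to be nonzero, and it is then (2). Since each $\ell$ contributes at most one profile $f$, no eigenfunction has zero trace.

A positive integer root would satisfy $\nu^2\ge\ell(\ell+1)$, hence $\nu\ge\ell+1$. But then one of the two numbers vanishes, which is impossible.

Finally, the lowest eigenvalue with $\ell\ge1$ occurs at $\ell=1$, where $\nu\ge\sqrt2$. For $\ell=1$ and $\nu=1+t$ with $0<t\le\nu_0$, the left side of (2) equals $\frac{t+2}{t+1}\,t\cot\frac{\pi t}2$, which exceeds $\kappa$. ∎

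## 4. Reduction to a half-cylinder

We adjoin the $\overline{\varphi_i}$ to the list of unknowns. Then (1) and (6) hold without complex conjugates, and $N$ denotes the new number of unknowns.

Fix $\epsilon>0$. Let $x_0$ be either a nucleus with coupling $\kappa$, or a point with $\delta(x_0)\ge\epsilon$, in which case we put $\kappa=0$. Translate $x_0$ to the origin. Dilate, by a factor independent of $x_0$, so that no other nucleus lies in $\{|x|\le20\}$. This preserves the couplings and the form of (1) and of our statements. All constants in Sections 4 and 5 are uniform in $x_0$.

In this ball, $-\Delta W=\Theta(\varphi,\varphi)$, where $\Theta(f,g)_{ij}=4\pi\sum_{k,l} c_{ijkl}f_kg_l$. The extension $u(\cdot,t)=e^{-tE}\varphi$ solves $(-\Delta+m^2)u=0$ in $\mathbb R^4_+$, with $-\partial_tu|_{t=0}=E\varphi$. Put
$$v(s,\theta)=e^su(e^s\theta)\quad(\theta\in S),\qquad w(s,\omega)=e^{s/2}W(e^s\omega).$$
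In these variables, with primes denoting $\partial_s$, the equations become
$$\begin{aligned}
-v''+(1-\Delta_S)v&=-m^2e^{2s}v&&\text{in }S,\\
\partial_\vartheta v-\kappa v&=e^{s/2}wv&&\text{on }S^2,\\
-w''+(\tfrac14-\Delta_{S^2})w&=e^{s/2}\Theta(\gamma v,\gamma v)&&\text{on }S^2 .
\end{aligned} \tag{13}$$

**Lemma 7.** *For $s\le0$, the functions $v$ and $w$ are smooth up to the boundary and solve (13). They and all their derivatives are bounded.*

*Proof. Step 1: energy bounds.* For $f\in H^{1/2}$ and $U=e^{-tE}f$,
$$\int_{\mathbb R^4_+}(|\nabla U|^2+m^2|U|^2)=\langle f,Ef\rangle,\qquad\|U\|_{L^2}^2\le\frac{\|f\|_{L^2}^2}{2m}.$$
Take a smooth partition $\chi^2+\sum_R\chi_R^2=1$ of $\mathbb R^4$, where the $\chi_R$ have disjoint compact supports and $\chi_R=1$ near $(R,0)$. Put $v_R=e^s(\chi_RU)((R,0)+e^s\theta)$. The IMS localization formula, written in polar coordinates, gives
$$\int|\nabla(\chi U)|^2+\sum_R\int_{\mathbb R}\big(\|v_R'\|_{L^2(S)}^2+\mathfrak a_{\kappa_R}[v_R]\big)ds\le\langle f,(E-V)f\rangle+C\|f\|_{L^2}^2 .$$
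Here $v_R\in H^1(\mathbb R\times S)$ by Hardy's inequality in four dimensions, so the cross term $\operatorname{Re}\langle v_R',v_R\rangle$ integrates to zero. By Lemma 6, every term on the left is nonnegative.

Apply this to the sequences approximating the $\varphi_i$, use (12), and pass to weak limits. We find that $u$ is in $H^1$ outside any neighbourhood of the nuclei, that its trace is $\varphi$, and that
$$\|v(0)\|_{L^2(S)}^2+\int_{-\infty}^2\big(\|v'\|_{L^2(S)}^2+\mathfrak a[v]\big)ds\le C. \tag{14}$$
For $\kappa=0$, (14) follows from the $H^1$ bound on $u$ and Hardy's inequality. The identity $\int(\nabla U\cdot\nabla\zeta+m^2U\zeta)=\int f\,E\zeta(\cdot,0)$ passes to the limit for test functions $\zeta$ vanishing near the nuclei. So (13) holds weakly.

Let $s_0\le0$, $I=(s_0-2,s_0+2)$ and $M_0=(1+|s_0|)^{1/2}$. By (14), Cauchy–Schwarz and (12),
$$\|v\|_{H^1(I\times S)}\le CM_0. \tag{15}$$
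Taking traces gives $\int_{\log|x|\in I}|\varphi|^2|x|^{-1}dx\le CM_0^2$. Summing over annuli gives $\int_{\mathbb R^3}|\varphi|^2|x|^{-3/4}dx\le C$. For $x'\in\mathbb R^3$, the $L^2(I\times S^2)$ norm of $|e^s\omega-x'|^{-1}$ is at most
$$C/\max\{e^{s_0},|x'|\}\le Ce^{-s_0/4}|x'|^{-3/4}.$$
Minkowski's inequality now yields $\|w\|_{L^2(I\times S^2)}\le C$.

*Step 2: bootstrap.* Put $\tilde v=v/M_0$. The pair $(\tilde v,w)$ solves (13), with $M_0^2e^{s/2}$ in place of $e^{s/2}$ in the last line. All coefficients and their derivatives are bounded on $I$, uniformly in $s_0$.

For $w$ we use interior elliptic estimates. For $\tilde v$ we use the local regularity of the Neumann problem [10, Ch. 2]: Neumann data in $H^t$, $t\ge0$, give $\tilde v\in H^{t+3/2}$ and hence $\gamma\tilde v\in H^{t+1}$. Shrinking $I$ at each step, we obtain uniform bounds on the three-dimensional manifold $I\times S^2$ along the chain
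$$\begin{aligned}
\gamma\tilde v\in H^{1/2}\subset L^3&\ \Rightarrow\ w\in W^{2,3/2}\subset L^6\ \Rightarrow\ w\gamma\tilde v\in L^2\ \Rightarrow\ \gamma\tilde v\in H^1\\
&\ \Rightarrow\ w\in H^2\ \Rightarrow\ w\gamma\tilde v\in H^1\ \Rightarrow\ \gamma\tilde v\in H^2 .
\end{aligned}$$
The spaces $H^k$ with $k\ge2$ are algebras, so the iteration continues. Thus $w$ and its derivatives are $O(1)$, while $v$ and its derivatives are $O(M_0)$.

*Step 3: removing $M_0$.* If $\kappa<2/\pi$, then $A\ge\nu_0^2>0$, and (14) gives (15) with $M_0=1$.

If $\kappa=2/\pi$, the same holds for the part of $v$ orthogonal to $\psi_0$. Let $b(s)=\langle\psi_0,v(s)\rangle$. Since $A\psi_0=0$, (13) and Step 2 give $b''=O(e^{s/4})$. Since $b'\in L^2$ by (14), we get $b'=O(e^{s/4})$. Hence $b$ is bounded, and (15) again holds with $M_0=1$.

Repeating Step 2 with $M_0=1$ finishes the proof. ∎

## 5. Proof of Theorem 1

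**The abstract setting.** Let $J=1-\Delta_\omega$, which equals $1+\ell(\ell+1)$ in angular momentum $\ell$. It commutes with $A$ and with $\gamma$. We norm $H^2(S^2)$ by $\|Jg\|_{L^2}$. Let $H$ consist of the triples
$$y=(v,w,\xi)\in L^2(S)^N\oplus L^2(S^2)^{N\times N}\oplus\mathbb C$$
for which $\|y\|^2=\|Jv\|_{L^2}^2+\|Jw\|_{L^2}^2+|\xi|^2$ is finite. Put
$$\Lambda=\sqrt A\ \oplus\ \sqrt{\tfrac14-\Delta_{S^2}}\ \oplus\ \tfrac32 .$$
The middle block has eigenvalues $\ell+\frac12$.

Decompose $v=\sum_{k\ge0}v^{(k)}$ spectrally, with $\sqrt A\le n+1$ on $v^{(0)}$ and $2^{k-1}<\sqrt A/(n+1)\le2^k$ on $v^{(k)}$ for $k\ge1$. Applying (12) to $Jv^{(k)}$ gives
$$\|\gamma v\|_{H^2(S^2)}\le C\sum_k\big(2^k(n+1)\big)^{1/2}\|Jv^{(k)}\|_{L^2}\le C\sum_k2^{-k/4}\|v\|_n\le C\|v\|_n, \tag{16}$$
with $C$ independent of $n$. By duality, $\|\gamma^*g\|_n^*\le C\|g\|_{H^2(S^2)}$. Here $\gamma^*g$ has coefficient $\langle\gamma\psi,g\rangle_{L^2(S^2)}$ along each $L^2$-normalized joint eigenfunction $\psi$ of $A$ and $J$.

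Since $H^2(S^2)$ is an algebra, (7) holds for
$$Q(y,\tilde y)=\big(\gamma^*(w\,\gamma\tilde v)-\xi\tilde v,\ \ \Theta(\gamma v,\gamma\tilde v),\ \ 0\big).$$

Take $y(s)=(v(s),w(s),m^2e^{3s/2})$. The operator $J$ has smooth coefficients on $S$, and $D(\sqrt A)=H^1(S)$. So Lemma 7 shows that $y$ is bounded and continuous in $X$. Green's formula turns (13) into $\mathcal Ly=e^{s/2}Q(y,y)$. Proposition 4 now provides $y_n=(v_n,w_n,\xi_n)$.

**The form of the terms.** By (8), in each block and each angular momentum, an exponent of $y_n$ is either an exponent of $f_n$ or an eigenvalue of $\Lambda$ there. This has three consequences.

* Each $\xi_n$ is a multiple of $e^{3s/2}$.
* For $\kappa>0$, the exponents of $v_n$ lie in $\mathcal E$, and those of $w_n$ lie in $\mathcal E'=\frac12+\big(\mathbb N_0\cup(\mathcal E+\mathcal E)\big)$. This follows by induction from $\frac12+\mathcal E'+\mathcal E\subset\mathcal E$ and $2+\mathcal E\subset\mathcal E$.
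* Only angular momenta $\ell\le n$ occur in $y_n$. Indeed, by induction $f_n$ contains only $\ell\le n-1$, while for $\ell\ge n+1$ we have $\Lambda\ge\ell>n+\frac14$.

Define $\Phi_n(e^s\omega)=e^{-s}(\gamma v_n(s))(\omega)$. It has the form (3). By (9), (16) and $H^2(S^2)\subset C(S^2)$,
$$\Big|\varphi(x)-\sum_{j<n}\Phi_j(x)\Big|\le C^{n+1}|x|^{n/4-1}\qquad(0<|x|\le1).$$
The right side tends to zero for $|x|<r_0$, if $r_0$ is small.

**Derivatives.** Let $F_n(s,z)$ be the harmonic polynomial in $z$, of degree at most $n$, that equals $\gamma v_n(s)$ on $S^2$. It is bounded on the real unit ball by (9), (16) and the maximum principle. By Bernstein's inequality, a one-variable polynomial of degree at most $n$ that is bounded by 1 on $[-\frac12,\frac12]$ is bounded by $C^n$ on the complex disc of radius 2. Applying this in each variable gives
$$|F_n(s,z)|\le C^{n+1}(1+|\tau|)^nh_n(\sigma)\qquad(z\in\mathbb C^3,\ |z|\le2).$$

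If $z\in\mathbb C^3$ and $|z-\omega|\le\frac18$, then $|z\cdot z-1|<\frac13$. So $g(z)=\frac12\log(z\cdot z)$ is holomorphic there, with $|g|<\frac14$. For real $s$ and $z$,
$$e^s\Phi_n(e^sz)=e^{-g(z)}F_n\big(s+g(z),\,e^{-g(z)}z\big). \tag{17}$$
The right side is holomorphic in $(s,z)$. For $\sigma\le0$ it is bounded by $C^{n+1}(1+|\tau|)^ne^{n\sigma/4}$. Cauchy's inequalities in $z$ at $z=\omega$ give (4). ∎

## 6. Proof of Theorem 2

**Away from the nuclei.** The convergence of $\sum\Phi_n$ and the bound (4) were proved also for $\kappa=0$, uniformly over centres with $\delta(x_0)\ge\epsilon$. Summing (4), we find $r_1\in(0,\epsilon)$ and $C$ such that
$$|\partial^\beta\varphi(x)|\le C^{|\beta|+1}\beta!\qquad\text{whenever }|x-x_0|=r_1 .$$
Every $x$ with $\delta(x)\ge2\epsilon$ lies on such a sphere. Since $\epsilon$ is arbitrary, $\varphi$ is analytic off $\mathcal R$, and (5) holds outside any neighbourhood of $\mathcal R$.

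**Near a nucleus.** By (4), the terms with $n\ge4$ together contribute at most $C^{|\beta|+1}\beta!\,|x|^{-|\beta|}$ for small $|x|$.

The $v$-component of $f_n$ has exponents at least $\nu_0+1$. So the part of $v_n$ with the least possible exponent $\nu_0$ solves the homogeneous equation. It therefore carries no power of $s$: if $\nu_0=0$, it occurs only in $v_0$, which has degree 0. For $n\le3$ we conclude that $|F_n(s,z)|\le Ce^{\nu_0\sigma}$ when $\sigma\le1$, $|\tau|\le1$ and $|z|\le2$. By (17) and Cauchy's inequalities, these four terms contribute at most $C^{|\beta|+1}\beta!\,|x|^{-\eta-|\beta|}$. This proves (5).

**At infinity.** Assume $\lambda_{ij}=\lambda_i\delta_{ij}$ with $\lambda_i<m$. By subordination,
$$(E-\lambda_i)^{-1}=\int_0^\infty e^{\lambda_it}e^{-tE}dt=\int_0^\infty b_i(t)e^{t\Delta}dt,\qquad 0\le b_i\in L^1(0,\infty).$$
This operator is convolution with $k_i(x\cdot x)$, where
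$$k_i(\zeta)=\int_0^\infty b_i(t)(4\pi t)^{-3/2}e^{-\zeta/(4t)}dt$$
is holomorphic for $\operatorname{Re}\zeta>0$ and satisfies $|k_i(\zeta)|\le k_i(\operatorname{Re}\zeta)$. The function $\mathsf K(x)=\sum_ik_i(|x|^2/2)$ is integrable and radially decreasing.

Take $L$ so large that $\mathcal R\subset\{|x|<L-2\}$. For $z\in\mathbb C^3$ with $|z|<\frac18$, put
$$x_z=x+z(|x|-L)_+,\qquad \rho_z(x,x')=(x_z-x'_z)\cdot(x_z-x'_z),\qquad \mathsf j_z(x)=\det\frac{\partial x_z}{\partial x}.$$
Then $\operatorname{Re}\rho_z\ge\frac12|x-x'|^2$ and $|\mathsf j_z|\le2$.

Let $\mathcal B=(L^2\cap L^\infty)(\{|x|>L\})^N$. Extend $f\in\mathcal B$ to $\tilde f$ on $\mathbb R^3$ by setting $\tilde f=\varphi$ on $\{|x|\le L\}$. Define
$$\mathcal W_z[f]_{ij}(x)=\delta_{ij}\sum_R\frac{\kappa_R}{\sqrt{\rho_z(x,R)}}+\sum_{k,l}c_{ijkl}\int\frac{(\tilde f_k\tilde f_l\,\mathsf j_z)(x')}{\sqrt{\rho_z(x,x')}}\,dx',$$
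$$\mathcal T(z,f)_i(x)=\int k_i(\rho_z(x,x'))\,\big(\mathcal W_z[f]\tilde f\big)_i(x')\,\mathsf j_z(x')\,dx'\qquad(|x|>L).$$

By (5), $|\varphi|\le C(1+V)$. Hence $|\mathcal W_z[f]|\le C(1+V)$ for $f$ in a bounded set, and the last integrand is dominated by $C\,\mathsf K(x-x')(1+V(x'))|\tilde f(x')|$. The function $(1+V)|\tilde f|$ is integrable on $\{\delta<1\}$ and lies in $L^2\cap L^\infty$ elsewhere. The integrands are holomorphic in $z$ and polynomial in $f$. So $\mathcal T$ is a holomorphic map into $\mathcal B$.

Young's inequality gives, with $C$ independent of $L$,
$$\|D_f\mathcal T(0,\varphi)\|\le C\Big(\sup_{|x|>L}|\mathcal W_0[\varphi](x)|+\|\varphi\|_{\mathcal B}\Big).$$
Both terms tend to zero as $L\to\infty$, because $\varphi\in L^2$ and, by (5), $\nabla\varphi$ is bounded at infinity. Fix $L$ so that this norm is less than 1. By the implicit function theorem, for small $z$ the map $\mathcal T(z,\cdot)$ has a unique fixed point $f_z$ near $\varphi$, and $f_z$ is holomorphic in $z$.

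For real $z$, the map $x\mapsto x_z$ is a bi-Lipschitz bijection of $\mathbb R^3$ that fixes $\{|x|\le L\}$ pointwise. Changing variables in the integral form of (1) shows that $\varphi(x_z)$ is a fixed point. It tends to $\varphi$ in $\mathcal B$ as $z\to0$, because $\varphi$ is a $\mathcal B$-limit of continuous functions with bounded support. Hence $f_z(x)=\varphi(x_z)$ for small real $z$. Cauchy's inequalities at $z=0$ give
$$(|x|-L)^{|\beta|}|\partial^\beta\varphi(x)|\le C^{|\beta|+1}\beta!\qquad(|x|>L).$$
Using this for $|x|\ge2L$ and (5) elsewhere completes the proof. ∎

## 7. Proof of Theorem 3

**(a)** By (4), for large $k$ and small $c>0$, the function $G(s)=e^{ks}F(e^s\omega)$ extends to a bounded holomorphic function on
$$\Omega=\{s:(1+|\tau|)e^{\sigma/4}<c\}.$$
As $s\to-\infty$ on the real axis, it has an asymptotic expansion in terms $e^{\mu s}s^p$. If some term is nonzero, the leading one gives the second alternative.

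Otherwise $G(s)=O(e^{ns})$ for every $n$. For large $C_0$, the map $\zeta\mapsto-\zeta-4\log(1+\zeta)-C_0$ sends $\{\operatorname{Re}\zeta\ge0\}$ into $\Omega$. Let $\tilde G$ be the composition of $G$ with this map.

For every $n$, the function $e^{n\zeta}\tilde G(\zeta)$ has exponential type and is bounded on the positive real axis and on the imaginary axis. By Phragmén–Lindelöf it is bounded in both quadrants. It is therefore bounded by $\sup|\tilde G|$ in the half-plane. Letting $n\to\infty$ gives $\tilde G=0$. So $F(r\omega)=0$ for small $r$, and by analyticity for all $r<r_0$.

An orbital that vanishes to infinite order thus vanishes near the nucleus. By Theorem 2 it vanishes everywhere.

**(b)** By (8), the formal sum $\hat y=\sum y_n=(\hat v,\hat w,\hat\xi)$ satisfies $\mathcal L\hat y=e^{s/2}Q(\hat y,\hat y)$. By (a), $\hat v\ne0$. Let $\nu$ be its least exponent. The $v$-component of the right side has exponents at least $\nu+1$, so the leading term of $\hat v$ solves the homogeneous equation. As in Section 6, it is $e^{\nu s}\psi$ with $A\psi=\nu^2\psi$.

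Lemma 6 gives $\nu\in\mathcal N$, $Y=\gamma\psi\not\equiv0$ and $\nu-1\notin\mathbb N_0$. No smooth function has such a leading term.

**(c)** Now $\nu_0>0$. The $w$-component of the right side has exponents at least $\frac12+2\nu_0$. So $\hat w$ begins with $e^{s/2}W_0$ for a constant matrix $W_0$, and $W(x)\to W_0$ as $x\to0$.

Put $\mu=\nu_0+1$ and normalize $\gamma\psi_0=1$. By Lemma 6, $\mathcal E\cap[0,\mu]=\{\nu_0,\mu\}$ and $\mu\notin\mathcal N$. Hence $\hat v=e^{\nu_0s}\psi_0\mathbf a+e^{\mu s}\psi_1+\cdots$, where $\psi_1$ is independent of $s$ and is the unique solution of $(A-\mu^2)\psi_1=\gamma^*(W_0\mathbf a)$. Explicitly,
$$\psi_1=\frac{\sin\mu\vartheta}{\sin(\pi\mu/2)\sin\vartheta}\,\mathbf b,\qquad\big(\mu\cot\tfrac{\pi\mu}2-\kappa\big)\mathbf b=W_0\mathbf a .$$
Since $\mu\cot(\pi\mu/2)=-\nu_0(\nu_0+1)/\kappa$ and $\nu_0=1-\eta$, this is the stated formula. ∎
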